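# Volume-preserving flat flows satisfy the motion law unconditionally

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mugnai, Seis and Spadaro proved that volume-preserving flat flows are distributional solutions of $v=\langle H\rangle-H$, provided that $n\le7$ and that the approximating perimeters converge. We prove the motion law for every flat flow in every dimension, with no assumption on the perimeters, where $H$ is the mean curvature that the reduced boundary inherits from a limit varifold. In particular, their theorem holds for all $n$. In the plane we obtain its full conclusion unconditionally, and we show that the flow is smooth on an open set of times of full measure.

## 1. Introduction

Let $n\ge2$ and $m=n-1$. Let $E_0\subset\mathbb R^n$ be a bounded set of finite perimeter with $|E_0|=1$ and $|\partial E_0|=0$. The last condition only ensures that the initial datum is attained. Without it, replace $E_0$ in (2) below by $\lim_{t\downarrow0}E_t$.

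For $h>0$, the scheme of [MSS], modelled on [ATW, LS], chooses
$$E_k\in\operatorname{argmin}\Big\{P(E)+\frac1h\int_E d_{k-1}\,dx+\frac1{\sqrt h}\big||E|-1\big|\Big\},$$
where $d_{k-1}$ is the signed distance from $E_{k-1}$, negative inside. Put $E^h_t=E_{\lfloor t/h\rfloor}$. A *flat flow* is a family $(E_t)_{t\ge0}$ such that $E^h_t\to E_t$ in $L^1$ for every $t$, along some sequence $h\to0$. Flat flows exist, are continuous in $L^1$, and satisfy $|E_t|=1$ [MSS].

A flat flow is a *distributional solution* if there are functions $H_t$, with $\int_0^T\int_{\partial^*E_t}H_t^2<\infty$ for all $T$, that have two properties. First, for a.e. $t$,
$$\int_{\partial^*E_t}\operatorname{div}_\tau X\,d\mathcal H^m=\int_{\partial^*E_t}H_t\,X\cdot\nu_{E_t}\,d\mathcal H^m\qquad\forall X\in C^1_c(\mathbb R^n;\mathbb R^n).\tag{1}$$
Second, with $\lambda(t)$ the mean of $H_t$ over $\partial^*E_t$, for all $\phi\in C_c^1(\mathbb R^n\times[0,\infty))$,
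$$\int_0^\infty\!\!\int_{E_t}\partial_t\phi+\int_{E_0}\phi(\cdot,0)=-\int_0^\infty\!\!\int_{\partial^*E_t}(\lambda-H_t)\,\phi\,d\mathcal H^mdt.\tag{2}$$

### Previous results

The main theorem of [MSS] gives (1) and (2) on $[0,T)$ if $n\le7$ and
$$\int_0^TP(E^h_t)\,dt\to\int_0^TP(E_t)\,dt.\tag{EC}$$
The best later results known to me are the following.

* **Volume-preserving flat flows.** Julin [J] treats a hard volume constraint, again under (EC). Smoothness is known from $C^{1,1}$ data while the classical solution exists [JN]. For $n\le3$ it is also known at large times if the flow converges to one ball or to separated balls [AJJ]. Arya, Jeon and Julin [AJJ] point out that it is unknown whether flat flows are distributional solutions.
* **Flat flows without volume constraint.** De Gennaro and Stuvard [DS] removed (EC) for $n\le7$. They prove that the limit varifolds form a Brakke flow and that $\partial^*E_t$ moves by their mean curvature. They use curvature estimates that need $n\le7$, and Chambolle's calibration of the unconstrained problem.
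* **Phase-field limits.** Takasao [T] constructs volume-preserving $L^2$-flows on the torus in all dimensions; see [CT, P] for Brakke-type and De Giorgi-type inequalities. In these solutions the forcing on $\partial^*E_t$ is $\lambda/\theta$, where $\theta$ is an unknown integer multiplicity.

### New results

We use Röger's notion of mean curvature [R], which is also the one in the motion law of [DS]. Suppose $\mathcal H^m\llcorner\partial^*E\le\|V\|$ for an integral $m$-varifold $V$ with $\delta V=-\mathbf H_V\|V\|$ and $\mathbf H_V\in L^2(\|V\|)$. The *varifold mean curvature* of $E$ is $H=-\mathbf H_V\cdot\nu_E$ on $\partial^*E$.

By Menne's theorem [Me, Theorem 1], $\|V\|$-almost all of $\mathbb R^n$ is covered by countably many $C^2$ hypersurfaces, on each of which $\mathbf H_V$ agrees $\|V\|$-a.e. with the classical mean curvature vector. Hence $H$ depends only on $E$.

**Theorem 1.** *Let $n\ge2$ and let $(E_t)$ be any flat flow.*

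(a) *For a.e. $t$, a subsequence of the boundaries $\partial E^h_t$ converges to an integral varifold $V_t$ with $L^2$ mean curvature, mass at most $P(E_0)$, and $\|V_t\|\ge\mathcal H^m\llcorner\partial^*E_t$. The varifold mean curvature $H_t$ of $E_t$ satisfies $\int_0^T\int_{\partial^*E_t}H_t^2<\infty$ for all $T$.*

(b) *The motion law (2) holds, with $\lambda(t)$ the mean of $H_t$ over $\partial^*E_t$. The discrete Lagrange multipliers converge to $\lambda$ weakly in $L^2_{\rm loc}$.*

(c) *If (EC) holds, then (1) holds for a.e. $t<T$. Thus the theorem of [MSS] is true in every dimension.*

**Theorem 2.** *Let $n=2$. Every flat flow is a distributional solution. Moreover:*

(a) *There is an open set of times of full measure on which $\partial^*E_t$ is, up to finitely many points, a finite union of smooth closed immersed curves moving classically by $v=\lambda-H$.*

(b) *$\int_{(0,T)\cap\{\lambda\ne0\}}|P(E^h_t)-P(E_t)|\,dt\to0$ for every $T$.*

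(c) *$P(E_t)+\int_0^t\int_{\partial^*E_s}(\lambda-H_s)^2\le P(E_0)$ for every $t$.*

No multiplicity appears in Theorem 1(b). Its proof also applies to the unconstrained scheme, with $\lambda=0$, and so extends the motion law of [DS] to $n\ge8$. For $n\ge3$ we do not prove (1) without (EC), and we do not prove a Brakke inequality.

**Method.** For Theorem 1, we show that near almost every space-time boundary point the discrete boundaries lie within $o(r^2)$ of a moving paraboloid, however many sheets they have. Touching from both sides then gives the law. This is a parabolic, time-discrete counterpart of Schätzle's approach to the Gibbs–Thomson law [Sch]. We use sliding paraboloids as in [Sa, W], a method applied to discrete flows in [AJJ], and an inequality for distance functions in the spirit of [CMP].

For Theorem 2, we show that a collision forces the perimeter to drop by $c\sqrt\tau$ within time $\tau$. This is impossible near a time at which the limit energy is differentiable.

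## 2. Known estimates

We work on a bounded time interval with $h$ small. Constants may depend on this interval and on $E_0$. Write
$$\Delta_k=E_k\triangle E_{k-1},\quad \mu_k=\mathcal H^m\llcorner\partial^*E_k,\quad \mathcal E_k=P(E_k)+h^{-1/2}\big||E_k|-1\big|,\quad\delta_k=\mathcal E_{k-1}-\mathcal E_k .$$
The following facts hold for $k\ge1$ in every dimension; see [MSS, Section 3] and [Ma, Part III].

**(F1)** $E_k$ is a $(Ch^{-1/2},h^{1/2})$-minimizer of the perimeter, and satisfies volume and perimeter density estimates at radii up to $C\sqrt h$. We take it open, with $\partial E_k=\overline{\partial^*E_k}$. The set $\partial^*E_k$ is a $C^2$ hypersurface, relatively open in $\partial E_k$. It contains every point at which $\partial E_k$ is touched by a ball from either side.

**(F2)** $|d_{k-1}|\le C\sqrt h$ on $\Delta_k\cup\partial E_k$. The distributional mean curvature $H_k$ of $E_k$ exists, and for a constant $\lambda_k$,
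$$v_k:=d_{k-1}/h=\lambda_k-H_k\quad\text{on }\partial^*E_k .$$
If $|E_k|\neq1$, then $|\lambda_k|=h^{-1/2}$.

**(F3)** $\int_{\Delta_k}|d_{k-1}|\le h\delta_k$ and $h\int v_k^2\,d\mu_k\le C\delta_k$. In particular $\delta_k\ge0$ and $\sum\delta_k\le P(E_0)$.

**(F4)** The sets $E_k$ lie in a fixed ball, and $\lambda_k^2\le C(1+\int v_k^2\,d\mu_k)$. Hence
$$h\Big(\lambda_k^2+\int H_k^2\,d\mu_k\Big)\le C(\delta_k+h).$$

We also need a weighted form of the usual $L^1$ estimate. For $k\ge2$, $0<\ell\le\sqrt h$ and continuous $0\le w\le1$,
$$\int_{\Delta_k}w\le C\ell\int\sup_{B_{2\ell}(x)}w\;d\mu_{k-1}(x)+\frac{h\delta_k}{\ell}.\tag{3}$$
Indeed, (F3) controls the part where $|d_{k-1}|\ge\ell$. If $|d_{k-1}(\xi)|<\ell$, then $\mu_{k-1}(B_{2\ell}(\xi))\ge c\ell^m$, and Fubini's theorem gives the first term.

## 3. Proof of Theorem 1

Let $\mu^h_t$, $H^h_t$ and $\lambda^h(t)$ be the piecewise constant interpolations. Pass to a subsequence such that
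$$\mu^h_t\,dt\overset*\rightharpoonup\mu,\qquad \lambda^h\rightharpoonup\lambda,\qquad|\lambda^h|\rightharpoonup g,$$
the last two in $L^2_{\rm loc}$. For now, $\lambda$ denotes this weak limit.

### 3.1. Curvature and velocity

By (F4) and Fatou's lemma, $t\mapsto\liminf_h\int(H^h_t)^2d\mu^h_t$ is integrable on bounded intervals. When it is finite, apply Allard's compactness theorem [Si, §42] along a subsequence realizing the liminf. This gives $V_t$ as in (a), with
$$\int_{\partial^*E_t}H_t^2\le\liminf_h\int(H_t^h)^2\,d\mu^h_t.\tag{4}$$
Joint measurability of $H_t$ in $(x,t)$ will follow from the motion law.

Let $\chi(x,t)=\chi_{E_t}(x)$.

**Lemma 1.** *We have $\chi\in BV_{\rm loc}(\mathbb R^n\times(0,\infty))$, and $\mu=\mu_t\,dt$ with $\mu_t\ll\mathcal H^m$ for a.e. $t$. Let $\Gamma$ be the space-time reduced boundary, with outer normal $(N_x,N_t)$. Then $N_x\ne0$ at $\mathcal H^n$-a.e. point of $\Gamma$, and with $v=-N_t/|N_x|$,*
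$$\partial_t\chi=v\,\mathcal H^m\llcorner\partial^*E_t\,dt.\tag{5}$$

*Proof.* Apply (3) with $\ell=Kh$ to the difference quotients in time of $\chi_{E^h_t}$. In the limit,
$$|\partial_t\chi|(U)\le CK\mu(U)+P(E_0)/K$$
for all open $U\Subset\mathbb R^n\times(0,\infty)$ and all $K>0$. Hence $\chi\in BV_{\rm loc}$ and $|\partial_t\chi|\ll\mu$.

The varifolds of $\partial E^h_t$, integrated against $dt$, subconverge to $W_t\,dt$, where $W_t$ is a general varifold with weight $\mu_t$. By (F4),
$$\Big|\int\delta W_t(X(\cdot,t))\,dt\Big|\le C\|X\|_{L^2(\mu)}.$$
So $W_t$ has bounded first variation for a.e. $t$. The $m$-density of $\mu_t$ is then finite $\mu_t$-a.e. [Si, §40], which gives $\mu_t\ll\mathcal H^m$.

By the coarea formula and slicing [Ma, Ch. 18],
$$|N_x|\mathcal H^n\llcorner\Gamma=\mathcal H^m\llcorner\partial^*E_t\,dt,$$
and $\nu_{E_t}=N_x/|N_x|$ almost everywhere for this measure. Moreover, almost every time slice of $\Gamma_0=\Gamma\cap\{N_x=0\}$ is $\mathcal H^m$-null. Thus $\mu(\Gamma_0)=0$, and so $\mathcal H^n(\Gamma_0)=|\partial_t\chi|(\Gamma_0)=0$. This proves (5). ∎

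It remains to prove that $v=\lambda-H_t$.

### 3.2. Good points

Given $x_0\in\partial^*E_{t_0}$, translate $(x_0,t_0)$ to the origin and rotate so that the outer normal is $e_n$. Write $x=(y,z)\in\mathbb R^m\times\mathbb R$ and
$$\mathcal C_r=\{|y|\le r,\ |z|\le r\},\qquad Q_r=\mathcal C_r\times[-r^2,r^2].$$

**Lemma 2.** *For a.e. $t_0$ and $\mathcal H^m$-a.e. $x_0\in\partial^*E_{t_0}$ there is a polynomial*
$$p(y,t)=bt+\tfrac12Ay\cdot y,\qquad b=v(x_0,t_0),\quad\operatorname{tr}A=-H_{t_0}(x_0),$$
*with $A$ symmetric, such that for every $\varepsilon>0$,*
$$\mu\big(Q_r\cap\{|z-p|\ge\varepsilon r^2\}\big)=o(r^{m+2})\quad\text{as }r\to0.\tag{6}$$

*Proof.* Up to an $\mathcal H^n$-null set, $\Gamma$ is covered by countably many $C^1$ hypersurfaces $S$ whose normal has nonzero spatial part. Parabolic balls of small radius $r$ centred on $S$ have $\mathcal H^n\llcorner S$-measure comparable to $r^{m+2}$, locally uniformly.

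By Lemma 1 and the coarea formula, $\mu\llcorner S=\theta\,\mathcal H^n\llcorner S$ with $\theta\in L^1_{\rm loc}$. Differentiation of measures in the parabolic metric gives, at $\mathcal H^n$-a.e. point of $S$,
$$\mu(Q_r\setminus S)+\int_{S\cap Q_r}|\theta-\theta(0)|\,d\mathcal H^n=o(r^{m+2}).\tag{7}$$
We may also assume that $S$ and $\Gamma$ have the same normal line at this point. Then $S$ is locally a $C^1$ graph $z=f(y,t)$ with $f(0)=0$, $\nabla_yf(0)=0$ and $\partial_tf(0)=b$.

By Menne's theorem we may further assume that $x_0$ is a density point of the intersection of the time slice of $S$ with a $C^2$ hypersurface whose mean curvature at $x_0$ is $H_{t_0}(x_0)$. Hence
$$f(y,0)=\tfrac12Ay\cdot y+o(|y|^2)$$
for $y$ in a set $G$ of density one at $0$, where $\operatorname{tr}A=-H_{t_0}(x_0)$.

Since $\partial_tf$ is continuous, $f-p=o(r^2)$ for $y\in G$, $|y|\le r$, $|t|\le r^2$. The rest of $S\cap Q_r$ has $\mathcal H^n$-measure $o(r^{m+2})$, so (7) implies (6). ∎

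### 3.3. Clearing out

The next lemma turns smallness of $\mu$ into emptiness of the discrete boundaries.

**Lemma 3.** *There is $\varepsilon_0(n)>0$ with the following property. Suppose $J=[t-r^2,t+r^2]\subset(0,\infty)$ and*
$$\mu(\overline B_{2r}(x)\times J)<\varepsilon_0r^{m+2},\qquad\int_Jg<\varepsilon_0r.$$
*Then, for all small $h$, $\partial E^h_s\cap B_{r/4}(x)=\emptyset$ whenever $|s-t|\le r^2/2$.*

*Proof.* Translate and rescale parabolically so that $(x,t)=0$ and $r=1$. The equation in (F2) is invariant. Put $\rho_k=|d_k|$.

Let $\xi\notin\Delta_k\cup\partial E_k$, let $\iota=\pm1$ be the sign of $d_k(\xi)$, and let $x$ be a nearest point of $\partial E_k$. By (F1), $x$ is regular. We have $\xi=x+\iota\rho_k\nu$, and the principal curvatures at $x$ satisfy $1+\iota\rho_k\kappa_i\ge0$. Since $d_{k-1}$ is 1-Lipschitz, $\rho_{k-1}(\xi)\le\rho_k(\xi)+\iota\,d_{k-1}(x)$. Therefore
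$$\rho_{k-1}(\xi)-\rho_k(\xi)\le h|\lambda_k|-h\,\iota H_k(x),\qquad \iota H_k(x)\ge-\frac m{\rho_k(\xi)}.\tag{8}$$
For $f_k=(1-\rho_k)_+$ and any $K\ge1$, it follows that at such points $\xi$,
$$f_k-f_{k-1}+hK\mathbf 1_{\{f_k>0\}}\le h|\lambda_k|+h\,(K-\iota H_k(x))_+\mathbf 1_{\{f_k>0\}}.\tag{9}$$

We integrate the last term over $B_1$, using the area formula for $(x,s)\mapsto x+\iota s\nu$ with $x\in\partial^*E_k\cap B_2$ and $0<s<1$. Where all factors are nonnegative, the Jacobian satisfies
$$\prod_i(1+\iota s\kappa_i)\le(1+\iota sH_k/m)^m.$$
If $\iota H_k\ge0$, the $s$-integral of $(K-\iota H_k)_+$ times the Jacobian is at most $K(1+K)^m$. If $\iota H_k<0$, the Jacobian is at most $1$ and $s\le\min(1,m/|H_k|)$, so the integral is at most $K+m$. The last term of (9) therefore contributes at most $C_Kh\,\mu_k(B_2)$.

On $\Delta_k$, the left side of (9) is at most $\rho_{k-1}+hK$. By (F3) and (3), $\sum_k\int_{\Delta_k}(\rho_{k-1}+hK)\to0$. Summing over the steps in $J$ gives
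$$K\sum_kh\,|B_1\cap\{\rho_k<1\}|\le|B_1|(1+\varepsilon_0)+C_K\varepsilon_0+o(1).$$
If $\rho_k(0)<1/2$, then $B_{1/2}\subset\{\rho_k<1\}$. Choose $K$ large and then $\varepsilon_0<1/10$ small, so that such steps have total duration less than $1/(200m)$. Each time in $[-1/2,1/2]$ is then preceded, within $1/(100m)$, by a step with $\rho_k(0)\ge1/2$.

From that step on, as long as $\rho_{k-1}(0)\ge1/4$, (F2) gives $0\notin\Delta_k$ and $\rho_k(0)\ge1/8$. So (8) gives
$$\rho_k(0)\ge\rho_{k-1}(0)-h|\lambda_k|-8mh.$$
The total decrease is at most $\varepsilon_0+8/100<1/4$, which proves the lemma. ∎

### 3.4. Second-order flatness

Fix a point as in Lemma 2 such that $t_0$ is a Lebesgue point of $\lambda$ and $g$. Constants may now depend on this point. Statements are meant for small $r$, and then for $h$ small depending on $r$.

The primitives of $\lambda^h$ and $|\lambda^h|$ converge uniformly. Hence, uniformly over intervals $J\subset[-2r^2,2r^2]$,
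$$\int_J\lambda^h=\lambda(t_0)|J|+o(r^2),\qquad\int_J|\lambda^h|=g(t_0)|J|+o(r^2).\tag{10}$$

Let $0<\varepsilon<1/4$. By (6) and (10), Lemma 3 applies with radius $\varepsilon r/4$ at every point of the compact set $Q_r\cap\{|z|\ge\varepsilon r\}$. So, for $|t|\le r^2$, each of the caps $\mathcal C_r\cap\{\pm z\ge\varepsilon r\}$ lies in a single phase of $E^h_t$. By (F2), that phase cannot change from one step to the next. Convergence at time $t_0$, and the blow-up of $E_{t_0}$ at $x_0$, show that the upper cap is outside and the lower cap is inside.

Put $t_k=kh-t_0$ and
$$\omega(r)=\limsup_{h\to0}\ \max\big\{(z-p(y,t_k))_+:\ |t_k|\le r^2,\ (y,z)\in\overline E_k\cap\mathcal C_r\big\}.$$
We have just shown that $\omega(r)=o(r)$. To improve this, define for $a>0$ and $\xi\in\mathbb R^m$
$$\psi_k(y,z)=z-p(y,t_k)-a|y-\xi|^2,\qquad L_k(\xi)=\max_{\overline E_k\cap\mathcal C_r}\psi_k .$$
Suppose a maximizer $x=(y,z)$ lies in $\mathcal C_{3r/4}$. A paraboloid touches $E_k$ from outside at $x$. By (F1), $E_k$ is near $x$ the subgraph of a $C^2$ function $u$, and at $y$,
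$$\nabla u=Ay+2a(y-\xi),\quad D^2u\le A+2aI,\quad H_k=-\frac1W\operatorname{tr}\Big[\Big(I-\frac{\nabla u\otimes\nabla u}{W^2}\Big)D^2u\Big],\tag{11}$$
where $W=\sqrt{1+|\nabla u|^2}=|\nabla\psi_k(x)|$.

There is $\hat x\in\overline E_{k-1}$ with
$$|\hat x-x|=h|v_k(x)|,\qquad \nabla\psi_k(x)\cdot(\hat x-x)\ge-hv_k(x)W.$$
If $v_k(x)\ge0$, take a nearest point of $\overline E_{k-1}$. Otherwise take $\hat x=x+h|v_k|\nabla\psi_k/W$. By (F2), $\hat x\in\mathcal C_r$, so $L_{k-1}\ge\psi_k(\hat x)+bh$. Taylor's formula and $h|v_k|\le C\sqrt h$ now give
$$L_k-L_{k-1}\le-bh+\vartheta h\,(\lambda_k-H_k(x)),\qquad|\vartheta-W|\le C(1+a)\sqrt h.\tag{12}$$

**Lemma 4.** $\omega(r)=o(r^2)$.

*Proof.* Fix $\eta\in(0,1/32)$. Set $\sigma=\omega(r)+r^2$ and $a=16\sigma/r^2$, so that $a\ge16$ and $ar\to0$. We claim that, for small $r$,
$$\omega(r/4)\le\eta\sigma.\tag{13}$$

For $|\xi|<r/2$ and $|t_k|\le r^2$, let $f_k(\xi)=(L_k(\xi)-\eta r^2/4)_+$. Then $f_k\le\sigma$. If $f_k(\xi)>0$, every maximizer satisfies
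$$|y-\xi|\le r/4,\qquad \eta r^2/4<z-p\le\sigma.$$
Thus (11) and (12) apply, with $|\nabla u|\le1$ and $\frac12\le\vartheta\le2$. By (11), $H_k\ge-Ca$. Moreover, for $K\ge1$, the bound $H_k\le Ka$ implies $|D^2u|\le CKa$.

Let $N_k$ be the set of $\xi$ with $f_k(\xi)>0$ for which some maximizer has $H_k\le Ka$. At such a maximizer,
$$\xi=y-\frac{\nabla u-Ay}{2a}.$$
The right side is a $C^1$ map on $\partial^*E_k\cap\{\nu\cdot e_n>0\}$, and its Jacobian at these points is at most $C_K$. The area formula gives
$$|N_k|\le C_K\,\mu_k\big(\mathcal C_r\cap\{z-p(y,t_k)\ge\eta r^2/4\}\big).$$
By (6), $\sum_kh|N_k|=o(r^{m+2})$ for each fixed $K$.

From (12), for every $\xi$,
$$f_k-f_{k-1}\le h(Ca+2|\lambda_k|)-\tfrac12hKa\,\mathbf 1_{\{f_k>0\}\setminus N_k}.\tag{14}$$
Sum in $k$, integrate in $\xi$, and use $0\le f_k\le\sigma$ and (10). This gives $\sum_kh|\{f_k>0\}\setminus N_k|\le Cr^{m+2}/K$. Since $K$ is arbitrary,
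$$\sum_kh\,|\{f_k>0\}|=o(r^{m+2}).\tag{15}$$

Suppose (13) fails. Then for arbitrarily small $h$ there are $j$ with $|t_j|\le r^2/16$ and a point $(y,z)\in\overline E_j\cap\mathcal C_{r/4}$ with $z-p>\eta\sigma$. Hence $f_j\ge\eta\sigma/2$ on the ball $|\xi-y|\le\sqrt\eta\,r/8$. By (14) and (10), $f_k>0$ on this ball whenever $0\le t_j-t_k\le c\eta r^2$. This contradicts (15) for small $r$, and proves (13).

The ratio $\Omega(r)=\omega(r)/r^2$ is locally bounded for $r>0$, and (13) says $\Omega(r/4)\le16\eta(\Omega(r)+1)$. Iteration gives $\limsup_{r\to0}\Omega\le16\eta/(1-16\eta)$. Now let $\eta\to0$. ∎

### 3.5. The motion law

Suppose $b>\lambda(t_0)+\operatorname{tr}A$. Fix $a>0$ such that
$$c_*:=b-\lambda(t_0)-\operatorname{tr}A-2ma>0,$$
and consider $L_k=L_k(0)$. For $k_0=\lfloor t_0/h\rfloor$ we have $\liminf_hL_{k_0}\ge0$, because $x_0\in\partial^*E_{t_0}$ and $E^h_{t_0}\to E_{t_0}$.

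Assume $-r^2\le t_{k-1}<t_k\le0$ and $L_k\ge-ar^2/8$. By Lemma 4, a maximizer satisfies $|y|\le r/2$ and $|z|\le Cr^2$. Then (11) gives $|\nabla u|\le Cr$ and $-H_k\le\operatorname{tr}A+2ma+Cr^2$. So (12) yields
$$L_{k-1}\ge L_k+h\big(c_*+\lambda(t_0)-\lambda_k-Cr^2(1+|\lambda_k|)\big).$$
By (10), backward induction from $k_0$ gives $L_k\ge c_*|t_k|-o(r^2)$. In particular, the hypothesis $L_k\ge-ar^2/8$ persists down to time $-r^2$. We obtain $\omega(r)\ge c_*r^2-o(r^2)$, contradicting Lemma 4.

Thus $b\le\lambda(t_0)+\operatorname{tr}A$. The same local argument applies to the complements, after reflecting $z\mapsto-z$. This reverses the signs of $d_k,H_k,\lambda_k,b$ and $A$, and gives the opposite inequality. Hence
$$v=\lambda(t)-H_t\qquad\mathcal H^m\text{-a.e. on }\partial^*E_t,\text{ for a.e. }t.$$

With (4), this completes (a). Identity (2) follows from (5) and the $L^1$ continuity at $t=0$. Since $|E_t|=1$, testing with functions of $t$ alone gives $\int_{\partial^*E_t}v=0$ for a.e. $t$. So $\lambda(t)$ is the mean of $H_t$. In particular it does not depend on the subsequence, which proves (b).

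Under (EC), lower semicontinuity gives $P(E^h_t)\to P(E_t)$ in $L^1(0,T)$, hence a.e. along a subsequence. Choosing $V_t$ from that subsequence forces $\|V_t\|=\mathcal H^m\llcorner\partial^*E_t$, and (1) follows. This proves (c). ∎

## 4. Proof of Theorem 2

Let $n=2$. Write $\kappa$ for curvature, $e(E)=\int_{\partial E}\kappa^2$, $e_k=e(E_k)$ and $P_k=P(E_k)$. For a set with $C^2$ boundary, let $\mu_E=\mathcal H^1\llcorner\partial E$. Testing the first variation with $(x-x_0)/\max(|x-x_0|,\rho)$ gives
$$\mu_E(B_\rho(x_0))\le\rho\int_{\partial E}|\kappa|\le\rho\sqrt{P(E)e(E)}.\tag{16}$$

After dilation by $h^{-1/2}$, the sets $E_k$ are $(C,1)$-minimizers with bounded curvature. By compactness and planar regularity of such minimizers [Ma, Part III], the boundary is a single graph in a disc of fixed radius about each of its points. This gives one more fact.

**(F5)** There is $c_0>0$ such that $\partial E_k$ is a finite union of disjoint $C^2$ Jordan curves, with an embedded normal tube of radius $c_0\sqrt h$, and $|\kappa_k|\le1/(2c_0\sqrt h)$.

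### 4.1. Steps with small dissipation

**Lemma 5.** *There is $\varepsilon_1\in(0,1)$ such that the following holds for each $M$ and all small $h$. If $k\ge2$, $\delta_k\le\varepsilon_1\sqrt h$ and $e_{k-1}\le M$, then the nearest-point projection $\pi:\partial E_k\to\partial E_{k-1}$ is an orientation-preserving diffeomorphism, and*
$$e_k+h\int_{\partial E_k}(\kappa_k')^2\le e_{k-1}+C_M(\delta_k+h).$$

*Proof.* Write $d=d_{k-1}$. If $x\in\overline{\Delta_k}$ and $|d(x)|=\rho>0$, the density estimates give $|\Delta_k\cap B_{\rho/2}(x)|\ge c\rho^2$. So $h\delta_k\ge c\rho^3$ by (F3). Hence $E_k$ and $E_{k-1}$ agree outside the $C\varepsilon_1^{1/3}\sqrt h$-neighbourhood of $\partial E_{k-1}$. Both sets satisfy (F5). For small $\varepsilon_1$, therefore, $\partial E_k$ is a normal graph over $\partial E_{k-1}$, and the angle $\alpha$ between corresponding tangents is small.

Let $s$ and $\bar s$ be arclength on $\partial E_k$ and $\partial E_{k-1}$, and identify the two boundaries by $\pi$. Then
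$$(1+d\,\kappa_{k-1})\,\mathrm d\bar s=\cos\alpha\,\mathrm ds,\qquad \mathrm d\alpha=\kappa_k\,\mathrm ds-\kappa_{k-1}\,\mathrm d\bar s,\qquad h\kappa_k'=-d'=\sin\alpha .$$
Multiply the second identity by $\kappa_k$ and integrate by parts:
$$e_k+\frac1h\int\alpha\sin\alpha\,\mathrm ds=\int\kappa_k\kappa_{k-1}\,\mathrm d\bar s\le\frac{e_{k-1}+e_k}2+\frac12\int\kappa_k^2\,|d\,\kappa_{k-1}|\,\mathrm d\bar s .$$
Since $\alpha\sin\alpha\ge\sin^2\alpha$ and $\mathrm d\bar s\le2\,\mathrm ds$,
$$e_k+2h\|\kappa_k'\|_2^2\le e_{k-1}+C\sqrt M\,h\,\|\kappa_k\|_\infty^2\|v_k\|_2 .$$
Each component of $\partial E_k$ has length at least $4\pi^2/e_k$, so
$$\|\kappa_k\|_\infty^2\le e_k^2+2\sqrt{e_k}\,\|\kappa_k'\|_2.\tag{17}$$
Young's inequality now gives
$$e_k+h\|\kappa'_k\|_2^2\le e_{k-1}+C_M\,h\big(e_k\|v_k\|_2+\|v_k\|_2^2\big)\,e_k .$$
By (F3) and (F4), $e_k+\|v_k\|_2^2\le Ch^{-1/2}$. The last term is thus at most $C_Mh^{1/4}e_k$, so $e_k\le2M$ for small $h$. Inserting this bound and using $h\|v_k\|_2^2\le C\delta_k$ finishes the proof. ∎

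### 4.2. Comparing lengths

For a signed measure $\zeta$, let $\|\zeta\|_U$ be the supremum of $\zeta(\phi)$ over Lipschitz functions $\phi$ vanishing outside $U$ with $|\phi|\le1$ and $|\nabla\phi|\le1$.

**Lemma 6.** *For each $M\ge1$ there is $\beta>0$ with the following property. Let $E,F\subset\mathbb R^2$ be bounded open sets with $C^2$ boundaries such that*
$$P(E)\le M/R,\qquad e(E)\le MR,\qquad e(F)\le\beta,\qquad\|\mu_E-\mu_F\|_{\mathbb R^2}\le M/\sqrt R,$$
*and $\|\mu_E-\mu_F\|_B\le\beta$ for every disc $B$ of radius $20$. Then $P(E)-P(F)\le o(1)$ as $R\to0$, uniformly in $E$ and $F$.*

*Proof.* We pair the sheets of the two boundaries and then compare inscribed polygons.

*Step 1: local pairing.* For $x\in\partial E$ put
$$D(x)=\int_{\partial F\cap B_{20}(x)}\kappa^2+\|\mu_E-\mu_F\|_{B_{20}(x)}\le2\beta .$$
Use coordinates centred at $x$ in which the tangent at $x$ is horizontal.

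As $R\to0$, arcs of $\partial E$ of any fixed length become straight in $C^1$. They do not cross, so those meeting $B_{20}$ become horizontal. By (16), $\partial E\cap B_{20}$ is therefore $o(1)$-close in $C^1$ to at most $N_0(M)$ horizontal lines, counted with repetition.

Let $\rho=1/(10N_0)$. Call a height in $[-10,10]$ *free* if its distance from these lines is at least $\rho$. Every unit interval contains a height at distance at least $2\rho$ from them.

We claim that for every $\eta>0$ there is $\beta_\eta>0$ with the following property. If $D(x)\le\beta_\eta$, $R\le\beta_\eta$, and $c<c'$ are free, then in $(-10,10)\times(c,c')$ the boundaries $\partial E$ and $\partial F$ consist of equally many graphs
$$u_1<\dots<u_N,\qquad\tilde u_1<\dots<\tilde u_N,\qquad\text{with }\|u_i-\tilde u_i\|_{C^1}\le\eta.$$

To see this, take any sequence with $D(x)\to0$ and $R\to0$. The arcs of $\partial F$ meeting $B_{19}$ also become straight. Their number is bounded, by (16) and the definition of $D$. Along a subsequence, both boundaries converge in $C^1$ in $B_{19}$ to finite families of chords. The two limits have the same length measure, so they are the same horizontal chords with the same multiplicities. This proves the claim.

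Fix $\eta_0=\rho/10$ and $\beta=\beta_{\eta_0}/2$, and call $\tilde u_i$ the *partner* of $u_i$. The pairing preserves vertical order, and the numbers of sheets agree between any two free heights. It is therefore independent of $c$ and $c'$.

For base points at distance at most $5$, the frames differ by a translation and a rotation of size $o(1)$. Using heights at distance at least $2\rho$ from the lines, which are free in both frames, we see that the two pairings agree on the sheets through these points.

*Step 2: polygons.* Divide each component of $\partial E$ into arcs of length between $1$ and $2$, with endpoints $x_l$ indexed cyclically on each component. Let $\tilde x_l$ be the point where the normal line at $x_l$ meets the partner of the sheet through $x_l$. Consecutive points $\tilde x_l,\tilde x_{l+1}$ bound an arc of a common partner sheet.

These arcs do not overlap. Indeed, if two of them meet, the corresponding arcs of $\partial E$ lie in one rectangle of Step 1. There the pairing of sheets is injective, and the points $\tilde x_l$ on each sheet are ordered like the points $x_l$.

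Let $\tau_l$ be the unit vector along $x_{l+1}-x_l$. Elementary estimates on arcs of bounded length give
$$\sum|x_{l+1}-x_l|\ge P(E)-Ce(E),\qquad\sum|\tau_l-\tau_{l-1}|^2\le Ce(E).$$
Summing by parts,
$$\begin{aligned}P(F)&\ge\sum\tau_l\cdot(\tilde x_{l+1}-\tilde x_l)=\sum|x_{l+1}-x_l|+\sum(\tau_{l-1}-\tau_l)\cdot(\tilde x_l-x_l)\\&\ge P(E)-CMR-C\Big(MR\sum|\tilde x_l-x_l|^2\Big)^{1/2}.\end{aligned}$$

By (16), the discs $B_{20}(x_l)$ have bounded overlap. Adding the test functions that define $D(x_l)$ gives $\sum D(x_l)\le C_M/\sqrt R$.

Fix $\eta>0$. There are at most $M/R$ indices $l$. All but $C_M/(\beta_\eta\sqrt R)$ of them satisfy $|\tilde x_l-x_l|\le\eta$, and the others satisfy $|\tilde x_l-x_l|\le\eta_0$. Hence
$$\limsup_{R\to0}R\sum|\tilde x_l-x_l|^2\le M\eta^2.$$
Since $\eta$ is arbitrary, the lemma follows. ∎

### 4.3. Small dissipation passes to smaller scales

**Lemma 7.** *For each $M$ there are $\varepsilon\in(0,\varepsilon_1]$ and $R_0>0$ with the following property. Let $j,N\ge1$ and $R=\sqrt{Nh}\le R_0$. Suppose $e_j\le M$ and $|E_i|=1$ for $j\le i\le j+4N$. Then*
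$$P_j-P_{j+4N}\le2\varepsilon R\quad\Longrightarrow\quad P_j-P_{j+N}\le\varepsilon R .$$

*Proof.* Constants may depend on $M$ but not on $\varepsilon$. Sums run over $j<i\le j+4N$. Take $R_0\le\varepsilon$. By (F4),
$$\sum(\delta_i+he_i+he_{i-1})\le C\varepsilon R.\tag{18}$$
In particular, some $k\in[j+N,j+4N]$ has $e_k\le C\varepsilon/R$.

We first show that, for Lipschitz $\phi$ with $|\phi|\le1$,
$$|\mu_i(\phi)-\mu_{i-1}(\phi)|\le\int_{\Delta_i}|\nabla\phi|+C(\delta_i+he_{i-1}).\tag{19}$$
Let $d=d_{i-1}$ and $X=\zeta(d/\sqrt h)\nabla d$, where $\zeta\in C_c^\infty(-c_0,c_0)$ satisfies $0\le\zeta\le1=\zeta(0)$. In the tube of (F5),
$$|\operatorname{div}X|\le C|d|/h+2|\kappa_{i-1}\circ\pi|.$$
Split $\Delta_i$ according to whether $|d|\ge h|\kappa_{i-1}\circ\pi|$. Using (F3) on the first part and normal coordinates on the second,
$$\int_{\Delta_i}|\operatorname{div}X|\le C(\delta_i+he_{i-1}).$$
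Since $|X|\le1$ and $X=\nu$ on $\partial E_{i-1}$, the divergence theorem gives
$$\mu_{i-1}(1\pm\phi)-\mu_i(1\pm\phi)\le\int_{\Delta_i}\big(|\nabla\phi|+2|\operatorname{div}X|\big).$$
As $P_{i-1}\ge P_i$, (19) follows.

Now assume also that $|\nabla\phi|\le1/R$. Estimate (3) with $w=1$ and $\ell=h/\sqrt R$ gives $\sum|\Delta_i|\le CR^{3/2}$. Hence
$$|\mu_k(\phi)-\mu_j(\phi)|\le C\sqrt R.\tag{20}$$

For a local estimate, use (3) with $w=e^{-|x-x_0|/R}$ and $\ell=\sqrt\varepsilon\,h/R$:
$$\frac1R\int_{\Delta_i}w\le C\sqrt\varepsilon\,\frac h{R^2}\,\mu_{i-1}(w)+\frac{\delta_i}{\sqrt\varepsilon}.$$
By (16), $\mu_j(w)\le CR$. Apply (19) to $w$ and use (18) and the discrete Gronwall inequality. This gives $\mu_i(w)\le CR$ for all $i$ in the range, and therefore $R^{-1}\sum\int_{\Delta_i}w\le C\sqrt\varepsilon R$. So if $\phi$ vanishes outside $B_{20R}(x_0)$,
$$|\mu_k(\phi)-\mu_j(\phi)|\le C\sqrt\varepsilon\,R.\tag{21}$$

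By (20) and (21), for small $\varepsilon$ the sets $E=E_j/R$ and $F=E_k/R$ satisfy the hypotheses of Lemma 6, with $M$ replaced by a constant independent of $\varepsilon$. Thus
$$P_j-P_{j+N}\le P_j-P_k\le o(R),$$
which is at most $\varepsilon R$ if $R_0$ is small. ∎

### 4.4. Conclusion

By Helly's theorem, along a subsequence $\mathcal E_{\lfloor t/h\rfloor}\to\mathcal E(t)$ for all $t$. The limit is nonincreasing, and $P(E_t)\le\mathcal E(t)\le P(E_0)$. Fix $t_0>0$ at which $\mathcal E$ is differentiable.

**Step 1: uniform estimates near $t_0$.** There is $M_0$ such that, for all small $\tau$ and then all small $h$,
$$\sum_{|kh-t_0|\le3\tau}\delta_k\le M_0\tau .$$
For these $k$, (F4) gives $h\lambda_k^2<1$, so $|E_k|=1$ by (F2). Also by (F4), there is $j_0$ with $j_0h\in[t_0-2\tau,t_0-\tau]$ and $e_{j_0}\le M-1$, where $M$ is independent of $\tau$ and $h$. Take $\varepsilon$ and $R_0$ from Lemma 7, and then take $\tau$ small.

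We argue by induction on $j\ge j_0$, for $jh\le t_0+\tau$. Suppose $e_j\le M$. Choose a power $N$ of $4$ with $\tau/4<Nh\le\tau$. Then
$$P_j-P_{j+N}\le M_0\tau\le\varepsilon\sqrt{Nh}.$$
Applying Lemma 7 with $N/4,N/16,\dots,1$ gives $\delta_{j+1}\le\varepsilon\sqrt h$. So Lemma 5 applies to step $j+1$. Summing its estimate from $j_0$ gives $e_{j+1}\le M-1+C\tau\le M$, which closes the induction.

Thus, on $I=(t_0-\tau,t_0+\tau)$, each step is a normal graph over the previous one, and
$$e_k\le M,\qquad\sum h\|\kappa_k'\|_2^2\le C.$$
By (17) and (F4), $\sum h\|v_k\|_\infty^2\le C$. The boundaries at times $s,t\in I$ are therefore within Hausdorff distance $C(|t-s|+h)^{1/2}$.

The number of curves is bounded, and their number and orientations do not change in $I$. Along a subsequence, $\int\kappa_k\,d\mu_k=2\pi q$ for a fixed integer $q$.

**Step 2: the limit curves.** The curves are uniformly $C^{1,1/2}$. At time $t_0$ they subconverge in $C^1$ to closed curves with only tangential contacts. Cover the limit by finitely many small rectangles adapted to its tangents, and shrink $I$.

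For $t\in I$ and small $h$, these rectangles cover $\partial E^h_t$. In each of them, $\partial E^h_t$ consists of a fixed number of ordered graphs of slope at most $1$, with $E^h_t$ lying alternately below and above them. The projections of Lemma 5 preserve this order.

Consider one such graph $u_k(y)$, and take the upper sign if the set lies below it. Uniform continuity of the slopes gives
$$d_{k-1}(y,u_k(y))=\pm(1+o(1))\frac{u_k-u_{k-1}}{\sqrt{1+(u_k')^2}},$$
uniformly as $h\to0$. By (F2),
$$\frac{u_k-u_{k-1}}h=(1+o(1))\Big(\frac{u_k''}{1+(u_k')^2}\pm\lambda_k\sqrt{1+(u_k')^2}\Big).$$
By Step 1 and interpolation, the graphs and their slopes subconverge uniformly to Hölder continuous functions of $(y,t)$. The second derivatives converge weakly in $L^2$. Each limit $u$ satisfies $u_t,u_{yy}\in L^2$ and
$$u_t=\frac{u_{yy}}{1+u_y^2}\pm\lambda(t)\sqrt{1+u_y^2}.\tag{22}$$

Counted with multiplicity, the limit curves have total length $\mathcal E(t)$ and total curvature $2\pi q$. By (22),
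$$0=\frac{d}{dt}|E_t|=\lambda(t)\mathcal E(t)-2\pi q .$$
The length $\mathcal E$ is Hölder continuous on $I$, and hence so is $\lambda=2\pi q/\mathcal E$. Schauder estimates and bootstrapping show that $\lambda$ and all the functions $u$ are smooth.

**Step 3: contacts between sheets.** Let $w\ge0$ be the difference of two consecutive limit graphs. They solve (22) with opposite signs.

*Case $q\neq0$.* Then $\lambda\ne0$ on $I$. At a zero of $w$ we have $w_t=w_y=0$, so (22) forces $w_{yy}\ne0$. At each time the zeros are therefore isolated. The limit curves have multiplicity one outside finitely many points, and their union is $\partial^*E_t$ up to those points. In particular $\mathcal E(t)=P(E_t)$.

*Case $q=0$.* Then $\lambda=0$ on $I$, and $w$ solves a homogeneous linear parabolic equation. By the strong maximum principle, at each time either $w(\cdot,t)>0$ or $w(\cdot,t)\equiv0$. The union of the limit curves is thus a smooth closed embedded one-manifold with locally constant multiplicity. The set $\partial^*E_t$ is the union of its components of odd multiplicity.

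In both cases $\partial^*E_t$ is, up to finitely many points, a finite union of smooth closed curves, each covered once. Integration by parts on these curves gives (1) for every $t\in I$.

The union of the intervals $I$ is open and has full measure. Together with Theorem 1, this shows that $(E_t)$ is a distributional solution, and it proves (a).

We have shown that $\mathcal E(t)=P(E_t)$ for a.e. $t$ with $\lambda(t)\ne0$. Every subsequence has a further subsequence to which the argument applies, so dominated convergence gives (b).

Finally, on each $I$ we integrate over the limit curves with multiplicity. Since $\int(\lambda-\kappa)=0$,
$$\mathcal E'=\int\kappa(\lambda-\kappa)=-\int(\lambda-\kappa)^2\le-\int_{\partial^*E_t}(\lambda-H_t)^2 .$$
As $\mathcal E$ is nonincreasing, $P(E_t)\le\mathcal E(t)\le P(E_0)+\int_0^t\mathcal E'$. This proves (c). ∎
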